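\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{mthm}{Theorem}

\begin{document}
\title{Positive bound states of critical Schr\"odinger systems
without moving planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Li and Ma on the radial
symmetry and uniqueness of positive $L^{2n/(n-2)}$ solutions of
\[
-\Delta u=u^{\alpha}v^{\beta},\qquad -\Delta v=u^{\beta}v^{\alpha}
\qquad\mbox{in }\R^n .
\]
Here $n\geq3$, $\alpha\geq0$, $\beta\geq1$ and
$\alpha+\beta=\frac{n+2}{n-2}$, with no ordering of $\alpha$ and
$\beta$. Apart from interior regularity, the proof uses only
integration by parts, and it does not assume the classification for
the scalar equation. The key step is that in dimension three the Obata
vector fields of the two components add up to a field with nonnegative
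divergence.
\end{abstract}

\section{Introduction}

This note concerns the stationary Schr\"odinger system
\begin{equation}\label{sys}
\left\{\begin{array}{l}
-\Delta u=u^{\alpha}v^{\beta},\\
-\Delta v=u^{\beta}v^{\alpha}
\end{array}\right.
\qquad\mbox{in }\R^n,
\end{equation}
where
\begin{equation}\label{exp}
n\geq3,\qquad \alpha\geq0,\qquad\beta\geq1,\qquad
\alpha+\beta=p:=\frac{n+2}{n-2}.
\end{equation}
The choice $n=3$, $(\alpha,\beta)=(2,3)$ is motivated by
Bose--Einstein condensation. A \emph{positive bound state} is a pair
of almost everywhere positive functions in $L^{2n/(n-2)}(\R^n)$ that
satisfies (\ref{sys}) in the sense of distributions. Li and Ma
\cite{LM} showed that positive bound states are radial when
$\alpha,\beta\geq1$, and that $u=v$ when moreover $\alpha<\beta$. They
pass to an integral system, move planes by means of the
Hardy--Littlewood--Sobolev inequality as in \cite{CLO}, and then
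compare the radial ordinary differential equations. Our purpose is to
obtain both results from divergence identities alone.

We first recall what happens for a single equation. The positive
solutions of
\begin{equation}\label{scalar}
-\Delta u=u^{p}\qquad\mbox{in }\R^n
\end{equation}
are the functions
\begin{equation}\label{bubble}
\phi_{x_0,t}(x)=\left(\frac{\sqrt{n(n-2)}\;t}{t^2+|x-x_0|^2}
\right)^{\frac{n-2}{2}},\qquad x_0\in\R^n,\quad t>0.
\end{equation}
This was proved with moving planes by Caffarelli, Gidas and Spruck
\cite{CGS}, and again by Chen and Li \cite{CL}. A second approach,
through a divergence identity, goes back to Obata \cite{O} and to
Gidas and Spruck \cite{GS}. It was developed further in \cite{CFR},
and Ciraolo, Farina and Polvara \cite[Theorem 1.1]{CFP} carry it out
under the sole assumption $u\in L^{2n/(n-2)}$.

For the system, Quittner and Souplet \cite{QS} proved directly that
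$u=v$ when $\alpha\leq\beta$, with no integrability assumption; see
also \cite{MSS}. Their starting point is that $|u-v|$ is then
subharmonic. In this range one can therefore avoid moving planes by
combining \cite{QS} with \cite{CFP}. When $\alpha>\beta$ the
differential inequality has the wrong sign, and the symmetry proofs
that we know of all move planes or spheres. Moving planes are also the
method of \cite{GL} for related cooperative systems, and of
\cite{CDL} for a quasilinear version of (\ref{sys}).

We shall prove the following two statements, which contain Theorems 1
and 2 of \cite{LM}.

\begin{mthm}\label{thm1}
Assume (\ref{exp}). The two components of any positive bound state of
(\ref{sys}) are radially symmetric about a common point.
\end{mthm}

\begin{mthm}\label{thm2}
Assume (\ref{exp}). If $\alpha\neq\beta+1$, and in particular if
$\alpha<\beta$, the positive bound states of (\ref{sys}) are exactly
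the pairs $u=v=\phi_{x_0,t}$. If $\alpha=\beta+1$, they are exactly the
pairs $(\kappa\phi_{x_0,t},\kappa^{-1}\phi_{x_0,t})$ with $\kappa>0$.
\end{mthm}

The proof shows that the Hessian of $u^{-2/(n-2)}$ is a multiple of
the identity, which gives the symmetry and the formula
(\ref{bubble}) together. It needs no integral representation, Kelvin
transform, decay estimate or ODE theory. Its only outside ingredient
is interior regularity, which a reader interested in smooth solutions
can skip.

If $\alpha\leq\beta+1$, which is automatic for $n\geq4$, we put two
known ideas together. The cut-off argument of Berestycki, Caffarelli
and Nirenberg \cite{BCN} shows that $v/u$ is constant, and Obata's
argument, in essentially the form used in \cite{CFP}, does the rest.
Only dimension three remains, and there we do not reduce to one
equation. Instead we add the Obata identities of $u$ and $v$. Their
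error terms have no sign separately, but for $\beta\geq1$ their sum
dominates a square. To our knowledge this observation, inequality
(\ref{key}) below, is new. It is what removes moving planes from the
whole range of exponents.

Section 2 contains the proof of Theorem \ref{thm1}, and Section 3
deduces Theorem \ref{thm2}.

\section{Proof of the radial symmetry}

Our tool is an elementary cut-off inequality. Fix a smooth function
$0\leq\eta_1\leq1$, equal to $1$ on $B_1$ and supported in $B_2$, and
put $\eta(x)=\eta_1(x/R)$. Suppose that a $C^1$ vector field $X$ and
continuous functions $F,G,H\geq0$ satisfy
\[
\dv X\geq F-H,\qquad |X|^2\leq FG .
\]
Multiply the first inequality by $\eta^2$, integrate by parts, and use
$2\eta|X||\nabla\eta|\leq\frac12F\eta^2+2G|\nabla\eta|^2$. This gives
\begin{equation}\label{cut}
\int F\eta^2\leq2\int H\eta^2+4\int G|\nabla\eta|^2 .
\end{equation}
Call $G$ \emph{negligible} if $\int G|\nabla\eta|^2\to0$ as
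$R\to\infty$. Taking $H=0$, we see that
\begin{equation}\label{liou}
\dv X\geq F,\quad |X|^2\leq FG,\quad G\mbox{ negligible}
\quad\Longrightarrow\quad F\equiv0 .
\end{equation}

We may take $u$ and $v$ to be smooth and positive, for the usual
reason. The right-hand sides of (\ref{sys}) belong to $L^{2n/(n+2)}$,
so $u,v\in W^{2,2n/(n+2)}_{loc}\subset H^1_{loc}$. The sum $s=u+v$
solves $-\Delta s=Vs$ with $0\leq V\leq2s^{p-1}\in L^{n/2}$. The
Brezis--Kato lemma (\cite{BK}, \cite[Lemma B.3]{S}) states that an
$H^1_{loc}$ solution of $-\Delta s=Vs$ with $V\in L^{n/2}_{loc}$ lies
in $L^q_{loc}$ for every $q<\infty$. Thus $u$ and $v$ are $C^1$ by the
$W^{2,q}$ estimates, positive by the strong maximum principle, and
smooth by the Schauder estimates.

\medskip

{\bf Proof of Theorem \ref{thm1}.} The system is unchanged when $u$
and $v$ are exchanged, so each formula for $u$ has a counterpart for
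$v$. Write
\[
z=\frac vu,\qquad a=-\frac{\Delta u}{u}=u^{p-1}z^{\beta},\qquad
b=-\frac{\Delta v}{v}=u^{p-1}z^{\alpha-1}.
\]
Since $u^2\nabla z=u\nabla v-v\nabla u$, we have
\begin{equation}\label{wr}
\dv(u^2\nabla z)=uv(a-b)=u^{p+1}(z^{\beta+1}-z^{\alpha}).
\end{equation}

\emph{Step 1. The functions $u^2$ and $u^{-2/(n-2)}|\nabla u|^2$ are
negligible.} The norm $\|\nabla\eta\|_{L^n}$ does not depend on $R$,
so H\"older's inequality gives
\[
\int u^2|\nabla\eta|^2\leq C\|u\|^2_{L^{2n/(n-2)}(|x|>R)}\to0 .
\]
Next apply (\ref{cut}) to $X=u\nabla u$, with $F=|\nabla u|^2$,
$G=u^2$ and $H=(u+v)^{p+1}\in L^1$. Apply it also to
$X=-\nabla\log u$, with $F=|\nabla\log u|^2$, $G=1$ and $H=0$. The
results are
\begin{equation}\label{grad}
\int_{\R^n}|\nabla u|^2<\infty,\qquad
\int_{B_R}|\nabla\log u|^2\leq CR^{n-2}.
\end{equation}
The inequality $y^{1/(n-2)}\leq1+y$, with $y=R^{2-n}u^{-2}$, reads
$u^{-2/(n-2)}\leq R+R^{3-n}u^{-2}$. Hence
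$\int_{B_R}u^{-2/(n-2)}|\nabla u|^2\leq CR$, which suffices because
$|\nabla\eta|^2\leq CR^{-2}$.

\medskip

\emph{Step 2. Obata's identity.} Set
\[
P=u^{-\frac2{n-2}},\qquad E=\nabla^2P-\frac{\Delta P}{n}I,\qquad
K=z^{\beta},\qquad c=\frac{2(n-1)}{n(n-2)}.
\]
The equation $-\Delta u=Ku^p$ becomes
\begin{equation}\label{eqP}
P\Delta P-\frac n2|\nabla P|^2=\frac{2}{n-2}K .
\end{equation}
Its gradient is $P\nabla\Delta P-nE\nabla P=\frac2{n-2}\nabla K$. As
$\dv E=\frac{n-1}{n}\nabla\Delta P$, it follows that
\begin{equation}\label{divE}
\dv(P^{1-n}E)=cP^{-n}\nabla K .
\end{equation}
Using that $E$ is trace-free and that $P^{1-n}=P^{-1}u^2$, we find
\begin{align*}
\dv(P^{1-n}E\nabla P)&=P^{1-n}|E|^2+cP^{-n}\nabla K\cdot\nabla P,\\
\dv(P^{1-n}\nabla K)&=P^{-1}\dv(u^2\nabla K)-P^{-n}\nabla K\cdot\nabla P.
\end{align*}
The field $X_u=P^{1-n}(E\nabla P+c\nabla K)$ therefore satisfies
\begin{equation}\label{obata}
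\dv X_u=P^{1-n}|E|^2+cP^{-1}\dv(u^2\nabla K).
\end{equation}

\emph{Step 3. The matrix $E$ vanishes.} If $n\geq4$, then
$\alpha\leq p-1\leq2\leq\beta+1$. So the next two cases cover
(\ref{exp}).

\smallskip

\emph{Case $\alpha\leq\beta+1$.} Here $z-1$ and $z^{\beta+1}-z^\alpha$
never have opposite signs. By (\ref{wr}), the field
$X=(z-1)u^2\nabla z$ satisfies
\[
\dv X\geq u^2|\nabla z|^2,\qquad |X|^2=u^2|\nabla z|^2\,(v-u)^2 .
\]
Step 1 and (\ref{liou}) show that $z$, and with it $K$, is constant.
Now (\ref{obata}) lets us apply (\ref{liou}) to $X_u$, with
$F=P^{1-n}|E|^2$ and
\[
G=P^{1-n}|\nabla P|^2=\frac{4}{(n-2)^2}\,u^{-\frac2{n-2}}|\nabla u|^2 .
\]
This $G$ is negligible by Step 1, so $E=0$.

\smallskip

\emph{Case $n=3$.} Here $P^{-1}=u^2$ and $a=u^4z^\beta$. Since
$\beta\geq1$, equation (\ref{wr}) yields
\begin{align*}
P^{-1}\dv(u^2\nabla K)
&=\beta(\beta-1)u^4z^{\beta-2}|\nabla z|^2
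+\beta u^2z^{\beta-1}\,uv(a-b)\\
&\geq\beta a(a-b).
\end{align*}
Also $P^{-2}\nabla K=\beta a\nabla\log z$. Exchanging $u$ and $v$
exchanges $a$ and $b$, changes the sign of $\log z$, and turns
$P,E,X_u$ into their counterparts $\tilde P,\tilde E,X_v$. Consequently
\[
X:=X_u+X_v=P^{-2}E\nabla P+\tilde P^{-2}\tilde E\nabla\tilde P
+c\beta(a-b)\nabla\log z .
\]
Because $a(a-b)+b(b-a)=(a-b)^2$, the two copies of (\ref{obata}) add
up to
\begin{equation}\label{key}
\dv X\geq F:=P^{-2}|E|^2+\tilde P^{-2}|\tilde E|^2+c\beta(a-b)^2 .
\end{equation}
By the Cauchy--Schwarz inequality, $|X|^2\leq FG$ with
\[
G=4|\nabla\log u|^2+4|\nabla\log v|^2+c\beta|\nabla\log z|^2 .
\]
The second estimate in (\ref{grad}), for $u$ and for $v$, gives
$\int_{B_R}G\leq CR$. So $G$ is negligible, and (\ref{liou}) gives
$E=0$.

\medskip

\emph{Step 4. Conclusion.} With $E=0$, equation (\ref{divE}) says that
$K=z^\beta$ is constant, so $v$ is a constant multiple of $u$. Moreover
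$\frac{n-1}{n}\nabla\Delta P=\dv E=0$, and $\Delta P>0$ by
(\ref{eqP}). Thus $\nabla^2P=2\mu I$ for a constant $\mu>0$. Since $P$
is positive,
\begin{equation}\label{quad}
P(x)=\mu\,(t^2+|x-x_0|^2)
\end{equation}
for some $x_0\in\R^n$ and $t>0$. Both $u$ and $v$ are therefore radial
about $x_0$. \hfill$\Box$

\section{Proof of the uniqueness}

Only two constants remain to be determined.

\medskip

{\bf Proof of Theorem \ref{thm2}.} By Step 4, a positive bound state
has the form $(\kappa\phi,\kappa'\phi)$, where $\phi=\phi_{x_0,t}$ and
$\kappa,\kappa'>0$. The function $\phi$ belongs to $L^{2n/(n-2)}$. It
solves (\ref{scalar}), because (\ref{quad}) satisfies (\ref{eqP}) with
$K=1$ when $\mu^2t^2n(n-2)=1$. Hence $(\kappa\phi,\kappa'\phi)$ is a
positive bound state if and only if
\[
\kappa^{\alpha-1}(\kappa')^{\beta}=1,\qquad
\kappa^{\beta}(\kappa')^{\alpha-1}=1 .
\]
The product of these equations is $(\kappa\kappa')^{p-1}=1$, so they
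are equivalent to $\kappa'=\kappa^{-1}$ and
$\kappa^{\alpha-\beta-1}=1$. The last condition forces $\kappa=1$ if
$\alpha\neq\beta+1$, and holds for every $\kappa$ if $\alpha=\beta+1$.
\hfill$\Box$

\medskip

We note that the case $n=3$ of Step 3 used only the second estimate in
(\ref{grad}), which holds for every smooth positive superharmonic
function. In dimension three the same proof thus classifies all
positive classical solutions, without any integrability assumption.

\begin{thebibliography}{99}

\bibitem{BCN} H. Berestycki, L. Caffarelli and L. Nirenberg,
\emph{Further qualitative properties for elliptic equations in
unbounded domains}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 25
(1997), 69--94.

\bibitem{BK} H. Brezis and T. Kato, \emph{Remarks on the
Schr\"odinger operator with singular complex potentials}, J. Math.
Pures Appl. 58 (1979), 137--151.

\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, \emph{Asymptotic
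symmetry and local behavior of semilinear elliptic equations with
critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{CL} W. Chen and C. Li, \emph{Classification of solutions of
some nonlinear elliptic equations}, Duke Math. J. 63 (1991), 615--622.

\bibitem{CLO} W. Chen, C. Li and B. Ou, \emph{Classification of
solutions for an integral equation}, Comm. Pure Appl. Math. 59 (2006),
330--343.

\bibitem{CDL} N. Cheng, W. Dai and Z. Liu, \emph{Critical quasi-linear
Schr\"odinger system with $p$-Laplacian}, arXiv:2606.10630.

\bibitem{CFP} G. Ciraolo, A. Farina and C. C. Polvara,
\emph{Classification results, rigidity theorems and semilinear PDEs on
Riemannian manifolds: a P-function approach}, arXiv:2406.13699.

\bibitem{CFR} G. Ciraolo, A. Figalli and A. Roncoroni, \emph{Symmetry
results for critical anisotropic $p$-Laplacian equations in convex
cones}, Geom. Funct. Anal. 30 (2020), 770--803.

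\bibitem{GS} B. Gidas and J. Spruck, \emph{Global and local behavior
of positive solutions of nonlinear elliptic equations}, Comm. Pure
Appl. Math. 34 (1981), 525--598.

\bibitem{GL} Y. Guo and J. Liu, \emph{Liouville type theorems for
positive solutions of elliptic system in $\R^N$}, Comm. Partial
Differential Equations 33 (2008), 263--284.

\bibitem{LM} C. Li and L. Ma, \emph{Uniqueness of positive bound
states to Schr\"odinger systems with critical exponents}, SIAM J.
Math. Anal. 40 (2008), 1049--1057; arXiv:0708.0286.

\bibitem{MSS} A. Montaru, B. Sirakov and P. Souplet,
\emph{Proportionality of components, Liouville theorems and a priori
estimates for noncooperative elliptic systems}, Arch. Ration. Mech.
Anal. 213 (2014), 129--169.

\bibitem{O} M. Obata, \emph{The conjectures on conformal
transformations of Riemannian manifolds}, J. Differential Geom. 6
(1971), 247--258.

\bibitem{QS} P. Quittner and P. Souplet, \emph{Symmetry of components
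for semilinear elliptic systems}, SIAM J. Math. Anal. 44 (2012),
2545--2559.

\bibitem{S} M. Struwe, \emph{Variational Methods}, 4th ed., Springer,
Berlin, 2008.

\end{thebibliography}
\end{document}
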